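\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
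\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\df}[1]{{\it #1}}

\title[Rational Changes of Variables]{Rational Changes of Variables for Generic Matrix Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L25, 16K40 (Primary); 14E05, 46L54, 52A05 (Secondary)}
\keywords{free spectrahedron, free rational map, change of variables, rigidity, free analysis}

\begin{document}

\begin{abstract}
A random dimension-free polynomial matrix inequality of large size does not arise from any linear matrix inequality by a free rational change of self-adjoint variables, unless it is already linear. In that case the change of variables is affine, up to a unitary conjugation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prologue}
Which dimension-free matrix inequalities become linear matrix inequalities after a change of variables, and in how many ways? This question is behind the study of maps between free spectrahedra \cite{HKM}. The answers obtained so far, among them the description of the automorphisms of hyper-Reinhardt spectrahedra in \cite{McC}, concern free analytic maps, which involve the unknowns but not their adjoints. The substitutions used in control theory are rational in both; see for instance \cite{SGC}. Here we answer the question for such rational substitutions and random inequalities. A complex variable is a pair of self-adjoint ones, so all variables below are self-adjoint. The Schwarz lemma and the hereditary Positivstellensatz are then unavailable, and the proof compares degrees instead.

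\subsection{Free spectrahedra and free semialgebraic sets}
Fix integers $g\ge2$ and $k\ge1$. Let $\HH_n$ denote the self-adjoint $n\times n$ matrices. A $d\times d$ free matrix polynomial $Q=\sum_{|w|\le k}Q_w\,w$ evaluates at $X\in M_n(\C)^g$ as $Q(X)=\sum Q_w\otimes w(X)$. If $Q=Q^*$ and $Q(0)=I$, let $\fP_Q[n]$ denote the component of $0$ in
\[
 \{X\in\HH_n^g: Q(X)\succ0\},
\]
and let $\fP_Q=(\fP_Q[n])_n$. A \df{pencil} is a square matrix polynomial $M=M_0+\Lambda_M$, where $\Lambda_M=\sum_j M_jx_j$. For a tuple $A$ of self-adjoint matrices let $L_A=I+\sum A_jx_j$. The set $\fP_A:=\fP_{L_A}$ is a \df{free spectrahedron}. We identify $p\in\C^g$ with $pI_n$.

\subsection{Free rational maps}
Let $\F$ denote the free skew field over $\C$ on $x_1,\dots,x_g$, with the involution fixing each $x_j$. Its center is $\C$. See \cite{Cohn,KVV} for background. A matrix $F$ over $\F$ is \df{regular} at $X$ if it has a \df{realization} $F=cM^{-1}b$, where $b,c$ are constant and $M$ is a pencil with $M(X)$ invertible. The \df{size} of the realization is that of $M$. If $\varphi\in\F^g$ is regular at $p\in\C^g$, then $\varphi'(p)$ denotes the Jacobian matrix of the induced map of $\C^g$.

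A tuple $\varphi$ of $g$ self-adjoint elements of $\F$ is a \df{change of variables} from $\fP_A$ to $\fP_Q$ if there exist $p\in\partial\fP_A[1]$ and $\epsilon>0$ such that
\begin{enumerate}[(i)]
\item $\varphi$ is regular at $p$ and $\varphi'(p)$ is invertible; and
\item for every $n$, the map $\varphi$ sends the points of $\fP_A[n]$ within $\epsilon$ of $p$ into $\fP_Q[n]$, and the points of $\partial\fP_A[n]$ within $\epsilon$ of $p$ into $\partial\fP_Q[n]$.
\end{enumerate}
The definition is local, and $\varphi$ need not have a rational inverse. A birational map of $\fP_A$ onto $\fP_Q$ which, along with its inverse, is regular on the closure is a change of variables, provided $A\neq0$.

Call $\varphi$ \df{trivial} if there are an invertible real affine map $\lambda$ and a $\fu\in\F$ with $\fu^*\fu=1$ such that
\[
 \varphi_j=\fu^*\lambda_j\fu,\qquad 1\le j\le g.
\]
In this case $\varphi(X)$ is unitarily equivalent to $\lambda(X)$, so if $\varphi$ maps $\fP_A$ onto $\fP_Q$, then so does $\lambda$. The factor $\fu$ cannot be omitted. For instance, conjugation by $(x_1-i)(x_1+i)^{-1}$ preserves every $\fP_Q$.

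\subsection{Generic matrix inequalities}
Fix a basis $z_1,\dots,z_N$ of the real vector space of self-adjoint free polynomials of degree at most $k$ that vanish at $0$. A \df{random polynomial} of degree $k$ and size $d$ is
\begin{equation}\label{e:random}
 Q=I+\sum_{a=1}^N B_az_a,
\end{equation}
where the $B_a$ are independent $d\times d$ GUE matrices, normalized so that their limiting distribution is the semicircle law on $[-2,2]$. Our main result follows.

\begin{theorem}\label{t:main}
With probability tending to $1$ as $d\to\infty$, a random polynomial $Q$ of degree $k$ and size $d$ satisfies the following, simultaneously for all free spectrahedra $\fP_A$ of all sizes.
\begin{enumerate}[(i)]
\item If $k\ge2$, then there is no change of variables from $\fP_A$ to $\fP_Q$.
\item If $k=1$, then every change of variables from $\fP_A$ to $\fP_Q$ is trivial.
\end{enumerate}
\end{theorem}

Behind Theorem~\ref{t:main} is a result about $\F$ that involves no positivity. Let $F$ be a square matrix over $\F$. A tuple $P\in M_\nu(\C)^g$ at which $F$ is regular is a \df{simple zero} of $F$ if $\det F$ vanishes at $P$ with nonzero differential. Given a simple zero $p\in\C^g$, a pencil $L$ \df{represents $F$ at $p$} if there is a square matrix $R$ over $\F$, regular and invertible at $p$, such that
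\begin{equation}\label{e:represent}
 \det F(X)=\det R(X)\,\det L(X)
\end{equation}
as rational functions on $M_n(\C)^g$, for every $n$. Let $e(F,p)$ denote the least size of such an $L$. As usual, \df{generic} means outside a proper Zariski closed set, and \df{very general} means outside a countable union of such sets.

\begin{theorem}\label{t:alg}
There is a $d_0=d_0(g,k)$ such that the following holds for $d\ge d_0$ and a very general $d\times d$ matrix polynomial $Q$ of degree $k$. Suppose $\varphi\in\F^g$ is regular at $p\in\C^g$, the matrix $\varphi'(p)$ is invertible and $\varphi(p)$ is a simple zero of $Q$. Let $e=e(Q\circ\varphi,p)$.
\begin{enumerate}[(i)]
\item There is a nonzero $\alpha\in\F$ such that each $\alpha\varphi_j\alpha^{-1}$ has a realization of size at most $20e/d$.
\item If $e\le 4d/3$, then there are affine forms $\lambda_0,\dots,\lambda_g$ and an $\alpha\in\F$, regular and nonzero at some point of $\C^g$, such that
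\begin{equation}\label{e:projective}
 \varphi_j=\alpha^{-1}\lambda_0^{-1}\lambda_j\,\alpha,\qquad 1\le j\le g.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
For $d\ge d_0(g,1)$ and almost every $B\in\HH_d^g$, every change of variables from $\fP_A$ to $\fP_B$, where $A$ has size at most $4d/3$, is trivial. In particular, the birational automorphisms of $\fP_B$ that are regular on its closure, together with their inverses, are trivial.
\end{corollary}

\begin{remark}\rm
(a) Some hypothesis on $Q$ is needed. The map $(x_1,x_2+x_1^2)$ carries the free square onto a nonconvex set. If $\fu$ is the Cayley transform of $x_1$, then $(x_1,\fu^*x_2\fu,x_3)$ is a nontrivial automorphism of the free cube.

(b) For $k=2$, Theorem~\ref{t:main} does not hold for almost every $Q$. The polynomials whose quadratic coefficients form a negative definite block matrix make up an open set, and for these $\fP_Q$ is a free spectrahedron by a Schur complement.

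(c) There is no commutative analog. On $\R^g$ the map $x\mapsto x+\epsilon\det Q(x)\,V(x)$ fixes the hypersurface $\det Q=0$ for every polynomial vector field $V$.

(d) We do not estimate $d_0$, and we do not treat maps that are singular at every point of $\partial\fP_A[1]$.
\end{remark}

\subsection{Context and prior results}

\subsubsection{Bianalytic maps}
Under natural boundedness hypotheses, a convex free semialgebraic set is a free spectrahedron \cite{HM}, so convexifying an inequality means reaching some $\fP_A$. The result closest to ours is that of Augat, Helton, Klep and McCullough \cite{AHKM}: birational free analytic maps between generic closed free spectrahedra are convexotonic, up to affine maps. Bianalytic maps from spectraballs are classified in \cite{HKMV}, and Reinhardt spectrahedra are studied in \cite{MT,McC,BJM}. A nonconvexification theorem for circular domains appears in \cite{HKM}. None of these allows adjoints in the map, and we know of no earlier rigidity theorem for free spectrahedra that does. Maps that preserve similarity orbits, the counterpart of our conjugations by $\fu$, are studied in \cite{Sha}.

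\subsubsection{The ingredients of the proof}
The outline is that of the Noether--Fano method in birational geometry. If $\varphi$ is complicated, then so is the preimage of $\det Q=0$, unless there is a great deal of cancellation; and cancellation is impossible for generic $Q$. Section~\ref{s:second} uses a free second fundamental form, related to that of \cite{DHM}, to conjugate $\varphi$ to a map of controlled size. Sections~\ref{s:generic} and \ref{s:degree} bound the cancellation and prove Theorem~\ref{t:alg}. Convexity of $\fP_A$ enters only in Section~\ref{s:proof}, through a count of negative eigenvalues.

Several devices are borrowed. Our height is the degree of a semistable reduction in the manner of Langton \cite{Lan}. Lemma~\ref{l:gue} combines operator scaling \cite{Gur} with the use of semicircular elements to detect noncommutative rank \cite{HMS}. Lemma~\ref{l:access} adapts the Paterson--Stockmeyer scheme for evaluating polynomials \cite{PS}.

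\section{Realization Preliminaries}

Realizations of $f$ and $f'$ of sizes $\mu$ and $\mu'$ give, by the usual block matrix formulas, realizations of $f\pm f'$ and $ff'$ of size $\mu+\mu'$, and of $f^{-1}$ of size $\mu+1$. The new pencils are invertible wherever the old ones are, provided in the last case that $f$ is invertible there too.

\subsection{Representing pencils}
A monic pencil $I+\sum A_jx_j$ is \df{irreducible} if the $A_j$ generate the full matrix algebra. By Burnside's theorem, a monic pencil is similar to a block triangular one whose diagonal blocks are irreducible or equal to $1$. We use the following result of Helton, Klep and Vol\v ci\v c \cite[Theorem~C and Lemma~3.1]{HKV}.

\begin{theorem}\label{t:hkv}
If $L$ is an irreducible monic pencil, then there is a positive integer $e'$ such that, for all large $n$, the polynomial $\det L$ on $M_n(\C)^g$ is irreducible of degree $e'n$.
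\end{theorem}

The integer $e'$ can be smaller than the size of $L$. For this reason two kinds of lines are needed. A \df{line} through $o\in\C^g$ at level $n$ is a curve
\[
 X(t)=o+t(I+tE_0)^{-1}E,\qquad E_0\in M_n(\C),\quad E\in M_n(\C)^g.
\]
It is \df{affine} if $E_0=0$, and \df{real} if it is affine with $o\in\R^g$ and $E\in\HH_n^g$. Since $\HH_n^g$ is Zariski dense, what holds for a generic affine line through a real point holds for a generic real line.

\begin{lemma}\label{l:zeros}
If $p\in\C^g$ is a simple zero of $F$, then some pencil represents $F$ at $p$. Let $L$ be one of size $e=e(F,p)$, and suppose $L(o)$ is invertible. There is a positive integer $e'$ such that, for all large $n$,
\begin{enumerate}[(i)]
\item $\det L$ is irreducible of degree $e'n$ on $M_n(\C)^g$;
\item $\det L(X(t))$ has $en$ zeros in $\C$ for a generic line through $o$, and $e'n$ for a generic affine line through $o$;
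\item these are simple zeros of $\det F(X(t))$, and the corresponding points avoid any prescribed proper Zariski closed subset of $\{\det L=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=cM^{-1}b$ with $M(p)$ invertible, then $\left(\begin{smallmatrix}M&b\\-c&0\end{smallmatrix}\right)$ represents $F$, with $R=M^{-1}$. Now let $L$ have least size and triangularize $L(o)^{-1}L(o+x)$. Since $p$ is a simple zero of $L$, exactly one diagonal block is singular at $p-o$. A translate of this block represents $F$. Hence there is only one block, and Theorem~\ref{t:hkv} gives item (i).

The same theorem, applied to $(1+x_0)I+L(o)^{-1}\Lambda_L$, shows that
\[
 \det\big(L(o)\otimes X_0+\Lambda_L(X')\big)
\]
is irreducible on $M_n(\C)^{g+1}$ for large $n$. It is homogeneous of degree $en$ and equals $(\det X_0)^e\det L(o+X_0^{-1}X')$. It is nonzero at $(I,0)$. It vanishes at $(I,p-o)$, where $\det X_0$ and $\det R$ are regular and nonzero. A generic straight line through a point off an irreducible hypersurface meets the hypersurface transversally, in as many points as its degree, and misses any given subset of codimension two. Apply this fact to $t\mapsto(I+tE_0,tE)$ and to $t\mapsto o+tE$.
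\end{proof}

\subsection{Degrees and heights}
For $t\in\mathbb P^1$ let $\cO_t\subseteq\C(t)$ denote the local ring at $t$. A \df{lattice} $\cV$ in $\C(t)^n$ is a family of free $\cO_t$-submodules $\cV_t$ of rank $n$, with $\cV_t=\cO_t^n$ for all but finitely many $t$. Operations on lattices are performed pointwise. For $\cV\subseteq\cV'$ the quotient $\cV'/\cV=\bigoplus_t\cV'_t/\cV_t$ is finite dimensional. The degree of a lattice is determined by $\deg\cO^n=0$ and $\deg\cV'-\deg\cV=\dim\cV'/\cV$. It is invariant under $GL_n(\C(t))$, because a determinant has as many zeros as poles.

The \df{McMillan degree} of an $a\times b$ matrix $S$ over $\C(t)$ is
\[
 \deg S=\sum_t\deg_tS,\qquad \deg_tS=\dim\,(S\cO_t^b+\cO_t^a)/\cO_t^a .
\]
It is subadditive for sums, products and the formation of block matrices, and $\deg S^{-1}=\deg S$. The number $\deg_tS$ is the rank of the Hankel matrix of the principal part of $S$ at $t$, so $\deg$ is lower semicontinuous on finite dimensional spaces of rational matrices. See \cite{BGK}. If $M$ is a pencil of size $\mu$ and $X(t)$ is a line at level $n$, then
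\begin{equation}\label{e:pencildeg}
 \deg M(X(t))\le\mu n,
\end{equation}
because $t(I+tE_0)^{-1}$ has degree $n$.

Let $Y\in M_n(\C(t))^g$. A pair of lattices $(\cV_0,\cV_1)$ is \df{admissible} for $Y$ if $w(Y)\cV_0\subseteq\cV_1$ for all words $w$ of length at most $k$, the empty word included. The \df{height} $\hgt(Y)$ is the minimum of $\deg\cV_1-\deg\cV_0$ over admissible pairs. It is invariant under similarity over $\C(t)$. Having fixed a minimizing pair, we write $h_t=\dim\cV_{1,t}/\cV_{0,t}$, so that $\hgt(Y)=\sum h_t$.

Suppose $S(t)$ is rational and self-adjoint for real $t$. By Rellich's theorem \cite[\S II.6]{Kato}, near a real point it is diagonalized by an analytic unitary function and has meromorphic eigenvalues. Thus, for real $t$, the number $\deg_tS$ is the sum of the orders of the poles of the eigenvalues.

\begin{lemma}\label{l:height}
Let $C$ be a $c\times c$ matrix polynomial of degree at most $k$.
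\begin{enumerate}[(i)]
\item If $\det C(Y)\ne0$, then the numbers $\ord_t\det C(Y)+ch_t$ are nonnegative and sum to $c\hgt(Y)$. In particular, $\det C(Y)$ has at most $c\hgt(Y)$ zeros.
\item If $C(Y)$ is self-adjoint on $\R$, then $\deg_tC(Y)\le ch_t$ for $t\in\R$.
\item If $h_t=0$, then $\tr w(Y)$ is regular at $t$ for every word $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number in item (i) is the dimension of the cokernel of $C(Y):\C^c\otimes\cV_{0,t}\to\C^c\otimes\cV_{1,t}$. For item (ii), apply item (i) to $C+\zeta$ for a generic constant $\zeta$, noting that $\ord_t\det(C(Y)+\zeta)=-\deg_tC(Y)$. In item (iii) each $Y_j$ preserves $\cV_{0,t}$.
\end{proof}

\section{The Second Order Terms}\label{s:second}

In this section $\varphi\in\F^g$ is regular at $p\in\C^g$ and $\varphi'(p)$ is invertible. Let $\psi=\varphi-\varphi(p)$. We write $y$ for the variables in the target. For each of the $g+2$ affine forms $b\in\{1,\,2,\,1+y_1,\dots,1+y_g\}$ let
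\[
 C_b=\begin{pmatrix}y_1&y_2\\y_2&b\end{pmatrix}.
\]
The point $p$ is a simple zero of $\psi_1$ and of each $C_b\circ\psi$. Define
\[
 m=m(\varphi,p)=\max\Big\{e(\psi_1,p),\ \tfrac12\max_b e(C_b\circ\psi,p)\Big\}\ \ge1.
\]
Proposition~\ref{p:gauge}, the main result of this section, says that this number controls $\varphi$ up to conjugation.

\begin{proposition}\label{p:gauge}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose $q\in\C^g$ is sufficiently near $p$, and that $\psi_1(q)$ and each $\det C_b(\psi(q))$ are nonzero. Then there is an $\alpha\in\F$, regular and nonzero at $q$, such that each $\alpha\varphi_j\alpha^{-1}$ has a realization of size at most $18m$ whose pencil is invertible at $q$.
\item If $m<3/2$, then $\varphi$ has the form \eqref{e:projective}, with $\alpha$ regular and nonzero at some point of $\C^g$.
\end{enumerate}
\end{proposition}

\subsection{The second fundamental form}
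Suppose $F$ is regular at $P\oplus X$, where $P\in M_\nu(\C)^g$ and $X\in M_n(\C)^g$. For tuples $H$ and $H'$ of $\nu\times n$ and $n\times\nu$ matrices, and scalars $\sigma,\sigma'$, write
\[
 Z=\begin{pmatrix}P&\sigma H\\ \sigma'H'&X\end{pmatrix},\qquad
 F(Z)=\begin{pmatrix}F(P)+\sigma\sigma'\Delta^2F[H,H']&\sigma\,\Delta F[H]\\ \sigma'\Delta'F[H']&F(X)\end{pmatrix}+\cdots.
\]
In each block the omitted terms carry a further factor $\sigma\sigma'$. If $F=cM^{-1}b$, then
\begin{equation}\label{e:Delta}
\begin{split}
 \Delta F[H]&=-c\,M(P)^{-1}\Lambda_M(H)M(X)^{-1}b,\\
 \Delta^2F[H,H']&=c\,M(P)^{-1}\Lambda_M(H)M(X)^{-1}\Lambda_M(H')M(P)^{-1}b,
\end{split}
\end{equation}
and there is a similar formula for $\Delta'F$.

Now let $P$ be a simple zero of $F$. Choose a row $v$ and a column $u$ spanning the left and right kernels of $F(P)$. For $F(X)$ invertible, define the bilinear form
\[
 G_F(P,X)[H,H']=v\big(\Delta F[H]\,F(X)^{-1}\Delta'F[H']-\Delta^2F[H,H']\big)u.
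\]
For a pencil it is
\begin{equation}\label{e:Gpencil}
 G_L(P,X)[H,H']=v\,\Lambda_L(H)\,L(X)^{-1}\Lambda_L(H')\,u.
\end{equation}
Substituting the expansion of $\varphi(Z)$ into $F$ gives the chain rule
\begin{multline}\label{e:chain}
 G_{F\circ\varphi}(P,X)[H,H']=G_F(\varphi(P),\varphi(X))\big[\Delta\varphi[H],\Delta'\varphi[H']\big]\\
 -v\,DF(\varphi(P))\big[\Delta^2\varphi[H,H']\big]\,u,
\end{multline}
where $DF$ is the ordinary derivative.

\begin{lemma}\label{l:invariance}
Suppose $L$ represents $F$ at $p$, and $P$ is a simple zero of $F$ which is upper triangular with diagonal entries near $p$. The kernel vectors of $L(P)$ can be scaled so that the linear forms $v\,DF(P)\,u$ and $v\,DL(P)\,u$, each formed with its own kernel vectors, agree. With this scaling, $G_F(P,X)=G_L(P,X)$ for generic $X$ of every size.
\end{lemma}

\begin{proof}
Write $\adj F(P)=\kappa_F\,uv$. The differential of $\det F$ at $P$ is $\kappa_F\,v\,DF(P)\,u$. Taking the Schur complement of the lower right block of $F(Z)$ gives
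\[
 \det F(Z)=-\sigma\sigma'\,\kappa_F\det F(X)\,G_F(P,X)[H,H']+O\big((\sigma\sigma')^2\big).
\]
The same formulas hold for $L$. The matrix $R$ of equation~\eqref{e:represent} is regular and invertible at $P$ and at generic $X$. Hence the two linear forms are proportional, and when they agree $\kappa_F=\kappa_L\det R(P)$. Now compare the coefficients of $\sigma\sigma'$ in $\det F(Z)=\det R(Z)\det L(Z)$.
\end{proof}

When $P=p$ is a scalar point, $G_F(p,X)[H,H']=\sum_{i,j}H_iG_{ij}(X)H'_j$ for a $g\times g$ matrix $(G_{ij})$ over $\F$, which we also denote by $G_F$.

\subsection{Proof of Proposition~\ref{p:gauge}}
After an affine change of the variables $x$, assume $p=0$ and $\varphi'(0)=I$. Write $\psi_j=\sum_ix_iJ_{ij}=\sum_iJ'_{ji}x_i$, where $J$ and $J'$ are regular at $0$ and $J(0)=J'(0)=I$. Let
\[
 s_b=b-y_2y_1^{-1}y_2,\qquad
 \xi=(-y_1^{-1}y_2,1,0,\dots,0)^T,\qquad
 \xi'=(-y_2y_1^{-1},1,0,\dots,0).
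\]
Take first standard basis vectors as the kernel vectors of $C_b(0)$. The block inversion formula and equation~\eqref{e:Gpencil} give $G_{C_b}-G_{y_1}=\xi s_b^{-1}\xi'$. The last term of equation~\eqref{e:chain} is the same for $F=C_b$ and $F=y_1$, namely $\Delta^2\psi_1$. Therefore
\begin{equation}\label{e:Gamma}
 \Gamma_b:=G_{C_b\circ\psi}-G_{\psi_1}=\big(J\,\xi(\psi)\big)\;s_b(\psi)^{-1}\;\big(\xi'(\psi)J'\big).
\end{equation}
Let $\alpha$ be a nonzero entry of the column $J\xi(\psi)$ and $\beta$ a nonzero entry of the row $\xi'(\psi)J'$. Neither depends on $b$. The corresponding entry of $\Gamma_b$ is $\gamma_b=\alpha s_b(\psi)^{-1}\beta$, and so
\begin{equation}\label{e:differences}
 \gamma_2^{-1}-\gamma_1^{-1}=\beta^{-1}\alpha^{-1},\qquad
 \gamma_{1+y_j}^{-1}-\gamma_1^{-1}=\beta^{-1}\psi_j\alpha^{-1}.
\end{equation}
Consequently,
\begin{equation}\label{e:gauge}
 \alpha\psi_j\alpha^{-1}=\big(\gamma_2^{-1}-\gamma_1^{-1}\big)^{-1}\big(\gamma_{1+y_j}^{-1}-\gamma_1^{-1}\big).
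\end{equation}
Let $L_0$ and $L_b$ be pencils of least size representing $\psi_1$ and $C_b\circ\psi$ at $0$. By Lemma~\ref{l:invariance}, $\Gamma_b=G_{L_b}-G_{L_0}$. Thus $\gamma_b$ has a realization with pencil $L_b\oplus L_0$, whose size is at most $3m$.

For $q$ as in item (i), the matrices $L_0(q)$, $L_b(q)$, $J(q)$ and $J'(q)$ are invertible. Hence $\alpha$ and $\beta$ can be chosen regular and nonzero at $q$, and then every inverse in equation~\eqref{e:gauge} exists at $q$. The right side of that equation has a realization of size at most $4(3m+1)+1\le17m$. Adding the constant $\varphi_j(p)$ proves item (i).

Now suppose $m<3/2$. Then $L_0$ has size one, and we may take $L_0=x_1$. Each $L_b$ has size at most two, and exactly two since $\Gamma_b\ne0$. After constant row and column operations,
\[
 L_b=\begin{pmatrix}x_1&a_b\\a_b'&c_b\end{pmatrix},
\]
where $a_b=\sum_{i\ge2}a_{b,i}x_i$ and $a_b'=\sum_{j\ge2}a'_{b,j}x_j$ are linear and $c_b$ is affine. With $\tau_b=c_b-a_b'x_1^{-1}a_b$ and $a_{b,1}=a'_{b,1}=0$,
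\[
 (\Gamma_b)_{ij}=\big(a_{b,i}-\delta_{i1}x_1^{-1}a_b\big)\,\tau_b^{-1}\,\big(a'_{b,j}-\delta_{j1}a_b'x_1^{-1}\big).
\]
Since $\Gamma_1\ne0$, there are $i,j\ge2$ with $(\Gamma_1)_{ij}\ne0$. Use this position to define $\alpha$, $\beta$ and $\gamma_b$. By equation~\eqref{e:Gamma} every $\gamma_b$ is nonzero. Rescale the second row and column of $L_b$ so that $a_{b,i}=a'_{b,j}=1$; then $\gamma_b^{-1}=\tau_b$. By equation~\eqref{e:Gamma} again, $(\Gamma_b)_{1j}\gamma_b^{-1}=-x_1^{-1}a_b$ does not depend on $b$. Likewise $a_b'$ does not depend on $b$. Hence the differences in equation~\eqref{e:differences} are differences of the affine forms $c_b$, and equation~\eqref{e:gauge} gives \eqref{e:projective}. Finally, $\alpha$ and $\beta$ are regular at generic points of $\C^g$ and $\alpha\beta\lambda_0=1$, so $\alpha$ is nonzero there. \qed

\section{Generic Polynomials}\label{s:generic}

From now on $K$ denotes a constant depending only on $g$ and $k$, which may change from line to line. Let $\sW$ denote the set of words of length between $1$ and $k$. It has $N$ elements.

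The \df{noncommutative rank} $\ncrk Z$ of a tuple of linear maps $Z_a:\cN\to\cN'$ between finite dimensional spaces is the rank of $\sum Z_ax_a$ over a free skew field. By \cite{FR,IQS},
\begin{equation}\label{e:ncrk}
\begin{split}
 \ncrk Z&=\dim\cN-\max_{U\subseteq\cN}\Big(\dim U-\dim\sum_aZ_aU\Big)\\
 &=\max\Big\{\tfrac1c\rank\sum_aC_a\otimes Z_a:\ c\ge1,\ C_a\in M_c(\C)\Big\}.
\end{split}
\end{equation}

Suppose $q,q_1\in\C^g$, the row $v_0\ne0$ satisfies $v_0Q(q)=0$, and $Q(q_1)$ is invertible. If $P\in M_\nu(\C)^g$ is upper triangular with diagonal $(q,q_1,\dots,q_1)$, then there is a unique row $v\in(\C^d\otimes\C^\nu)^*$ with first component $v_0$ such that $vQ(P)=0$. For a tuple of columns $\eta\in(\C^\nu)^g$ and a word $w=w'y_j\in\sW$, let
\[
 \omega_w(P,\eta)=v\,\big(I_d\otimes w'(P)\eta_j\big)\in\C^{1\times d}.
\]
The \df{transpose} of $Q$ is obtained by transposing the coefficients and reversing the words.

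\begin{proposition}\label{p:generic}
Fix an integer $r\ge2$. For all large $d\ge r^2$, with $s=\lceil d/r^2\rceil$, a very general $d\times d$ polynomial $Q$ of degree $k$ has the following properties.
\begin{enumerate}[(a)]
\item On $\C^g$ the polynomial $\det Q$ is irreducible of degree $dk$. The coefficient of $y_1^k$ in $Q$ is invertible.
\item For every tuple $Z=(Z_w)_{|w|\le k}$ of rectangular matrices,
\[
 \rank\sum_wQ_w\otimes Z_w\ge(1-r^{-3})\,d\,\ncrk Z.
\]
\item There is a $\nu\le Kd/r$ such that, for generic $(q,q_1)\in\{\det Q=0\}\times\C^g$, the map
\begin{equation}\label{e:access}
 (P,\eta^1,\dots,\eta^s)\longmapsto\big(\omega_w(P,\eta^i)\big)_{w\in\sW,\ 1\le i\le s}
\end{equation}
has dense range. The same holds for the transpose of $Q$.
\end{enumerate}
Almost every self-adjoint $Q$ with $Q(0)=I$ also has these properties.
\end{proposition}

The proof uses two lemmas. Let $n_+$ and $n_-$ denote the numbers of positive and negative eigenvalues.

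\begin{lemma}\label{l:gue}
Fix $\ell$ and $\varepsilon>0$. With probability tending to $1$ as $d\to\infty$, independent GUE matrices $B_1,\dots,B_\ell$ satisfy
\begin{equation}\label{e:balanced}
 \frac{1-\varepsilon}{2}\,d\ncrk Z\ \le\ n_\pm\Big(\sum_aB_a\otimes Z_a\Big)\ \le\ \frac{1+\varepsilon}{2}\,d\ncrk Z
\end{equation}
for all $n$ and all $Z\in\HH_n^\ell$.
\end{lemma}

\begin{proof}
By equation~\eqref{e:ncrk}, $n_++n_-\le d\ncrk Z$. So it suffices to prove the lower bound and, replacing $Z$ by $-Z$, to do so for $n_+$.

First suppose $\sum Z_a^2=I$. Let $S_1,\dots,S_\ell$ be free standard semicircular elements. Then $\sum S_a\otimes Z_a$ is standard semicircular, since each noncrossing pairing contributes $1$ to its moments. Choose a real polynomial $\pi$ with $\pi\le 1_{(0,\infty)}$ on $\R$ whose semicircular mean exceeds $(1-\varepsilon)/2$. (Approximate from below on $[-4,4]$ and subtract a high even power of $x/3$.) Since $\|Z_a\|\le1$, the normalized trace of $\pi(\sum B_a\otimes Z_a)$ exceeds $(1-\varepsilon)/2$ as soon as finitely many mixed moments of $B$ are close enough to those of $S$, with a tolerance independent of $n$ and $Z$. By Voiculescu's theorem \cite{Voi}, this event has probability tending to $1$. On it, $n_+\ge(1-\varepsilon)dn/2$.

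Next suppose $\ncrk Z=n$. Let $Z'$ minimize $\sum\tr (Z_a')^2$ over the closure of $\{T^*ZT:\det T=1\}$. Some $\det\sum C_a\otimes Z_a$ is nonzero and constant on this set, so $Z'\ne0$. Stationarity shows that $\sum (Z_a')^2$ is a scalar. Thus the first case applies to a multiple of $Z'$. Since $n_+$ is invariant under congruence and lower semicontinuous, the bound holds for $Z$.

In general let $\rho=\ncrk Z$. The pairs $(V',V)$ of $n\times\rho$ matrices with $\ncrk(V'^TZV)=\rho$ form a nonempty Zariski open set, which therefore contains a pair with $V'=\overline V$. Compression does not increase $n_+$, so the previous case completes the proof.
\end{proof}

\begin{lemma}\label{l:access}
For $d\ge r^2$, a generic $Q$ has properties (a) and (c).
\end{lemma}

\begin{proof}
The conditions in (a) are Zariski open. They hold for the sum of $\diag(y_1^k-1,\dots,y_1^k-d)$ and $y_2^k$ times a cyclic permutation matrix, since $\prod_i(y_1^k-i)\pm y_2^{dk}$ is irreducible by Eisenstein's criterion.

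The quadruples $(Q,q,q_1,v_0)$ with $v_0\ne0$, $v_0Q(q)=0$ and $\det Q(q_1)\ne0$ form an open subset of a vector bundle over the space of $(q,q_1,v_0)$. This variety is irreducible and dominates the space of $Q$. On it, the conditions that $q$ be a simple zero and that the map \eqref{e:access} be submersive somewhere are open. In view of (a), it therefore suffices to exhibit one quadruple with $q$ simple for which \eqref{e:access} is onto.

Partition $\{1,\dots,d\}$ into $\kappa=\lceil d/r\rceil$ consecutive blocks of size at most $r$, the first of size $r$. Let $v_0=(1,0,\dots,0)$ and $T_2=\diag(1,2,\dots,d)$. The row $v_0$ and the indicators of the blocks are linearly independent, so there is a $T_1$ such that $v_0T_1^a$ is the indicator of the $a$-th block for $1\le a\le\kappa$. By Vandermonde's determinant, every row has the form
\begin{equation}\label{e:horner}
 \sum_{b=1}^r\Big(\sum_{a=1}^\kappa c_{ab}\,v_0T_1^a\Big)T_2^b.
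\end{equation}
Take $Q=I-T_1y_1^k-T_2y_2^k$, with the simple zero $q=(0,1,0,\dots,0)$, and $q_1=0$.

View $P$ as a weighted directed graph in which the $(i,i')$ entry of $P_j$ is an edge from $i$ to $i'$ labelled $y_j$. Apart from a loop labelled $y_2$ at the initial vertex, the graph has no cycles. Each vertex carries a component of $v$. The equation $vQ(P)=0$ says that the row at a vertex is the weighted sum, over $j=1,2$ and the paths labelled $y_j^k$ ending there, of the row at the start of the path multiplied by $T_j$.

Declare the initial vertex \df{main}. A \df{gate of type $j$} is a path through $k$ new vertices with edges of weight $1$, together with edges of arbitrary weights from existing main vertices to its first vertex. All these edges are labelled $y_j$, and the last new vertex is declared main. We let the initial vertex feed just one gate, of type $1$. A path that uses the loop and then leaves has mixed labels and so contributes nothing. Every other path of length $k$ starting at a main vertex ends at a main vertex. By induction, $v$ vanishes off the main vertices, and a gate of type $j$ outputs a chosen linear combination of earlier rows multiplied by $T_j$.

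Use $\kappa$ gates of type $1$ to produce the rows $v_0T_1^a$. Given prescribed rows $\omega_w^i$, produce each of them with $r$ gates of type $2$, by Horner's rule applied to equation~\eqref{e:horner}. Regard $\eta^i$ as the edges into an extra terminal vertex, and join the vertex carrying $\omega_w^i$ to the $i$-th terminal vertex by a new path labelled $w$, with weights $1$. These are the only paths of length at most $k$ from a main vertex to a terminal vertex. Hence $\omega_w(P,\eta^i)=\omega_w^i$. The number of vertices does not depend on the prescribed rows, and is at most $1+k\kappa+sN(kr+k)\le Kd/r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:generic}]
For tuples $Z$ of a fixed shape, the set of $Q$ violating (b) is constructible. Apply Lemma~\ref{l:gue}, with $\ell=N+1$ and $\varepsilon=r^{-3}$, to the self-adjoint matrices $\left(\begin{smallmatrix}0&Z_w\\Z_w^*&0\end{smallmatrix}\right)$. For large $d$, it shows that (b) holds for a set of tuples $(Q_w)\in\HH_d^{N+1}$ of positive measure. Hence none of these countably many constructible sets is Zariski dense. Together with Lemma~\ref{l:access}, this proves the first assertion.

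Properties (a), (b) and (c) are unchanged when $Q$ is multiplied on the left by an invertible constant matrix. So they hold for a very general $Q$ with $Q(0)=I$. The self-adjoint such $Q$ are a real form of this affine space, and they meet each proper subvariety in a null set.
\end{proof}

\section{The Degree Inequality}\label{s:degree}

Throughout this section $Q$ has properties (a), (b) and (c) of Proposition~\ref{p:generic}, the pair $(\varphi,p)$ is as in Theorem~\ref{t:alg}, and $m=m(\varphi,p)$. Let $\theta=1/(10g)$.

\begin{proposition}\label{p:degree}
The following hold if $r$ is large enough in terms of $g$ and $k$. If $L$ represents $Q\circ\varphi$ at $p$, then
\begin{equation}\label{e:degree}
 d\,\hgt\big(\varphi(X(t))\big)\le\deg L(X(t))+\theta\,d\,m\,n
\end{equation}
for every $o$ and $n$, both for a generic line and for a generic affine line through $o$ at level $n$. Moreover,
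\begin{equation}\label{e:dm}
 (1-\theta)\,d\,m\le e(Q\circ\varphi,p).
\end{equation}
\end{proposition}

We first deduce Theorem~\ref{t:alg}.

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Fix $r$ as in Proposition~\ref{p:degree} and then $d_0$ as in Proposition~\ref{p:generic}. By equation~\eqref{e:dm}, $m\le10e/(9d)$. Thus $18m\le20e/d$, and $m<3/2$ if $e\le4d/3$. Apply Proposition~\ref{p:gauge}.
\end{proof}

To prove Proposition~\ref{p:degree}, choose a point $q$ near $p$ such that $\varphi(q)$ is a generic point of $\{\det Q=0\}$. This hypersurface is irreducible of degree greater than two, so Proposition~\ref{p:gauge}(i) applies at $q$. Let $\phi=\alpha\varphi\alpha^{-1}$, and let $M^{(j)}$ be the resulting pencil for $\phi_j$, of size at most $18m$. The maps $\phi$ and $\varphi$ agree on $\C^g$ near $q$, and $\det Q\circ\phi=\det Q\circ\varphi$ at all levels. Thus $L$ represents $Q\circ\phi$ at $q$. Choose $q_1$ near $q$ so that property (c) holds at $(\varphi(q),\varphi(q_1))$.

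Let $Y=\phi(X(t))$ for a generic line or generic affine line. Then $\hgt(Y)=\hgt(\varphi(X(t)))$ and, by equation~\eqref{e:pencildeg},
\begin{equation}\label{e:small}
 \deg M^{(j)}(X(t))^{-1}\le Kmn,\qquad \deg w(Y)\le Kmn\quad(|w|\le k).
\end{equation}
For constant matrices $W$ and $W'$, of sizes $s\times d$ and $d\times s$, let
\[
 S_{W,W'}=(W\otimes I)\,Q(Y)^{-1}(W'\otimes I).
\]
The next two lemmas bound the degree of $S_{W,W'}$ from above and from below.

\begin{lemma}\label{l:upper}
For all $W$ and $W'$,
\[
 \deg S_{W,W'}\le\deg L(X(t))+Kdmn/r.
\]
\end{lemma}

\begin{proof}
Take a triangular tuple as in property (c) for $Q$. Take another for the transpose of $Q$, transpose it and reverse the order of its basis. Glue the two along their common diagonal entry $\varphi(q)$. The result is an upper triangular tuple $P'$, of size $\nu'\le Kd/r$, with diagonal
\[
 \big(\varphi(q_1),\dots,\varphi(q_1),\varphi(q),\varphi(q_1),\dots,\varphi(q_1)\big).
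\]
The left kernel vector $v$ of $Q(P')$ is that of the first tuple, extended by zero. The right kernel vector $u$ is that of the second.

There is an upper triangular $P$, with diagonal $(q_1,\dots,q,\dots,q_1)$, such that $\phi(P)=P'$. Indeed, the $(i,i')$ entry of $\phi(P)$ is the sum of $\Delta\phi[P_{ii'}]$, taken at the scalar points $(P_{ii},P_{i'i'})$, and terms involving entries nearer the diagonal. This linear map is close to $\varphi'(q)$ and hence invertible, so one solves a superdiagonal at a time. The point $P$ is a simple zero of $Q\circ\phi$.

Now take differences at $(P,X(t))$ and at $(P',Y)$. The linear maps $\Delta\phi$ and $\Delta'\phi$ are block triangular. Their diagonal blocks are the corresponding maps for $(q,X(t))$ and $(q_1,X(t))$, which are invertible when $X(t)$ is replaced by $qI_n$. Hence $\Delta\phi$ and $\Delta'\phi$ are invertible over $\C(t)$, under a genericity condition on the line that does not involve $P$. Let
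\[
 \mathfrak B[\eta,\eta']=v\,\Delta Q[\eta]\,Q(Y)^{-1}\Delta'Q[\eta']\,u.
\]
With $\eta=\Delta\phi[H]$ and $\eta'=\Delta'\phi[H']$, Lemma~\ref{l:invariance} and equation~\eqref{e:chain} give
\begin{equation}\label{e:B}
 \mathfrak B[\eta,\eta']=G_L[H,H']+v\,DQ(P')\big[\Delta^2\phi[H,H']\big]u+v\,\Delta^2Q[\eta,\eta']\,u.
\end{equation}
We bound the McMillan degrees of the matrices of these linear and bilinear maps. By equation~\eqref{e:Gpencil}, $\deg G_L\le\deg L(X(t))$. By equation~\eqref{e:Delta}, each of the $\nu'$ rows of $\Delta\phi_j[H]$ is obtained from one copy of $M^{(j)}(X(t))^{-1}$ and constant linear maps. So $\deg\Delta\phi\le K\nu'mn$ by equation~\eqref{e:small}, and similarly for $\Delta'\phi$. The second term on the right of equation~\eqref{e:B} has the form $\sum_j\tr(T_j\Delta^2\phi_j[H,H'])$ for constant $\nu'\times\nu'$ matrices $T_j$. Each of the $g\nu'$ diagonal entries in this sum involves one copy of some $M^{(j)}(X(t))^{-1}$. The third term is a sum of at most $K$ expressions $\tr(T\eta_i\,w(Y)\,\eta'_j)$ with $T$ constant. Thus both terms have degree at most $K\nu'mn$. Since inversion preserves degree,
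\begin{equation}\label{e:degB}
 \deg\mathfrak B\le\deg L(X(t))+Kdmn/r.
\end{equation}

Restrict $\mathfrak B$ to $\eta=\sum_{i=1}^s\eta^i\zeta_i$, where the $\eta^i$ are fixed tuples of columns as in \eqref{e:access} and the rows $\zeta_i\in\C^{1\times n}$ vary. Then
\[
 v\,\Delta Q[\eta]=\sum_{i}\sum_{w\in\sW}\ \sum_{|ww''|\le k}\omega^i_w\,Q_{ww''}\otimes\zeta_i\,w''(Y),
\]
where $(\omega^i_w)$ is the value of the map \eqref{e:access}. Restrict $\eta'$ in the same way. The restricted form depends bilinearly on $(\omega_w^i)$ and its right hand counterpart. By property (c), the bound \eqref{e:degB} holds for a dense set of these parameters, and hence for all of them by semicontinuity. Take $\omega^i_w=0$ for $w\ne y_1^k$, and choose $\omega^i_{y_1^k}$ so that $\omega^i_{y_1^k}Q_{y_1^k}$ is the $i$-th row of $W$. With the analogous choice on the right, the matrix of the restricted form is $S_{W,W'}$.
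\end{proof}

We use the following observation of Flanders \cite{Fla}. If $T_0$ has maximal rank in a linear space of finite rank maps, then every $T$ in the space maps the kernel of $T_0$ into the range of $T_0$.

\begin{lemma}\label{l:lower}
There exist $W$ and $W'$ such that
\[
 d\hgt(Y)\le\deg S_{W,W'}+Kdmn/r.
\]
\end{lemma}

\begin{proof}
Let $F=Q(Y)$, $\cV_0=\cO^n$ and $\cV_1=\sum_{|w|\le k}w(Y)\cV_0$. By equation~\eqref{e:small}, $\delta:=\deg\cV_1\le Kmn$. Put $\cE_i=\C^d\otimes\cV_i$. Then $F\cE_0\subseteq\cE_1$, and both $\cK_0=F^{-1}\cE_1/\cE_0$ and $\cE_1/F\cE_0$ have dimension $d\delta$.

A functional $\ell$ on $\C^d$ induces a map $\ell\otimes I:\cK_0\to\bigoplus_t\C(t)^n/\cV_{0,t}$. Choose $\ell_1,\dots,\ell_s$ successively so that $\ell_i$ has maximal rank on $\cK_{i-1}$, and let $\cK_i$ be its kernel there. These ranks are nonincreasing and have sum at most $d\delta$, so the last is at most $d\delta/s\le r^2\delta$. Write the range of $\ell_s$ on $\cK_{s-1}$ as $\cV_0^+/\cV_0$, and let $W$ have rows $\ell_i$. By Flanders' observation every functional maps $\cK_s$ into $\cV_0^+/\cV_0$. That is,
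\begin{equation}\label{e:plus}
 \{f\in F^{-1}\cE_1:(W\otimes I)f\in\C^s\otimes\cV_0\}\subseteq\C^d\otimes\cV_0^+,\qquad\dim\cV_0^+/\cV_0\le r^2\delta.
\end{equation}
Dually, a column $c\in\C^d$ induces a map $\bigoplus_t\cV_{1,t}\to\cE_1/F\cE_0$ by $f\mapsto c\otimes f$. Choose $c_1,\dots,c_s$ successively, each of maximal rank modulo the ranges of its predecessors. Let $\cV_1^-$ be the kernel of the last of these maps, taken modulo those ranges, and let $W'$ have columns $c_i$. The same observation gives
\begin{equation}\label{e:minus}
 \C^d\otimes\cV_1^-\subseteq\cU_1:=F\cE_0+(W'\otimes I)(\C^s\otimes\cV_1),\qquad\dim\cV_1/\cV_1^-\le r^2\delta.
\end{equation}

Let $\cU_0=\{f\in F^{-1}\cU_1:(W\otimes I)f\in\C^s\otimes\cV_0\}$. The map $W\otimes I$ identifies $F^{-1}\cU_1/\cU_0$ with the image of $S_{W,W'}(\C^s\otimes\cV_1)$ modulo $\C^s\otimes\cV_0$. Hence
\begin{equation}\label{e:U}
 \deg\cU_1-\deg\cU_0\le\deg S_{W,W'}+s\delta.
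\end{equation}
Define
\[
 \cV_0^-=\{f\in\cV_0:w(Y)f\in\cV_1^-\text{ for }|w|\le k\},\qquad
 \cV_1^+=\sum_{|w|\le k}w(Y)\cV_0^+ .
\]
The $w(Y)$ induce a tuple $Z$ of maps from $\cN=\cV_0^+/\cV_0^-$ to $\cN'=\cV_1^+/\cV_1^-$, and $\dim\cN\le(N+2)r^2\delta$. Let $D=\deg\cV_1^--\deg\cV_0^-$. By equations~\eqref{e:plus} and \eqref{e:minus}, the spaces $\cU_i/(\C^d\otimes\cV_i^-)$ for $i=0,1$ lie in $\C^d\otimes\cN$ and $\C^d\otimes\cN'$ respectively, and $\sum Q_w\otimes Z_w$ maps the first into the second. Comparing dimensions, and then using property (b),
\begin{equation}\label{e:kernel}
\begin{split}
 dD-(\deg\cU_1-\deg\cU_0)&\le\dim\ker\sum Q_w\otimes Z_w\\
 &\le d\,(\dim\cN-\ncrk Z)+r^{-3}d\dim\cN.
\end{split}
\end{equation}

The subspaces $U\subseteq\cN$ attaining the first maximum in equation~\eqref{e:ncrk} are closed under sums. The largest of them is therefore invariant under the units of $\prod_t\cO_t$, which commute with $Z$. So it is a submodule, and has the form $\cV/\cV_0^-$ for a lattice $\cV$. The pair $(\cV,\ \cV_1^-+\sum w(Y)\cV)$ is admissible, and hence
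\[
 \hgt(Y)\le D-(\dim\cN-\ncrk Z).
\]
Combining this with equations~\eqref{e:U} and \eqref{e:kernel},
\[
 d\hgt(Y)\le\deg S_{W,W'}+s\delta+(N+2)d\delta/r.
\]
Since $s\le2d/r^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:degree}]
Lemmas~\ref{l:upper} and \ref{l:lower} give equation~\eqref{e:degree} once $2K/r\le\theta$. Now take $o$ generic, $n$ large and a generic line through $o$. By Lemma~\ref{l:zeros}, $\det\psi_1(X(t))$ has at least $e(\psi_1,p)n$ zeros and $\det C_b(\psi(X(t)))$ has at least $e(C_b\circ\psi,p)n$. Lemma~\ref{l:height}(i) therefore gives $\hgt(\varphi(X(t)))\ge mn$. Choosing $L$ of least size and using equation~\eqref{e:pencildeg}, we obtain equation~\eqref{e:dm}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix $r$ as in Proposition~\ref{p:degree}. Throughout this section $Q$ has the form \eqref{e:random} and the properties of Proposition~\ref{p:generic}. For large $d$ this happens almost surely. Let $\varphi$ be a change of variables from $\fP_A$ to $\fP_Q$, and let $F=Q\circ\varphi$.

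\subsection{The source pencil}
Near $p$ the set $\partial\fP_A[1]$ has dimension $g-1$. Its image under $\varphi$ is thus Zariski dense in the irreducible hypersurface $\{\det Q=0\}\subseteq\C^g$. After moving $p$ slightly, we may assume that $\varphi(p)$ is a simple zero of $Q$.

\begin{lemma}\label{l:source}
An irreducible self-adjoint direct summand of $L_A$ represents $F$ at $p$. At each level its determinant is a constant multiple of that of a representing pencil of least size.
\end{lemma}

\begin{proof}
Let $L'$ be a representing pencil of least size. Both $\det L'$ and $\det L_A$ vanish on $\partial\fP_A[n]$ near $p$, a set of dimension $gn^2-1$. By Lemma~\ref{l:zeros}(i), $\det L'$ divides $\det L_A$ for large $n$. Now $L_A$ is unitarily equivalent to a direct sum of irreducible self-adjoint pencils and an identity matrix. By Theorem~\ref{t:hkv}, one of these summands $L$ satisfies $\det L=c_n\det L'$ for infinitely many $n$. Evaluating at $oI_n$ for a generic $o$ shows that $c_n=c^n$ for a constant $c\ne0$. Evaluating at $X\oplus oI$ extends the identity to all levels.
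\end{proof}

\begin{lemma}\label{l:real}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose $\lambda_0,\dots,\lambda_g$ are affine forms, and that $\varphi_j(X)$ and $\lambda_0(X)^{-1}\lambda_j(X)$ have the same characteristic polynomial for all $j$ and generic $X$ of sizes one and two. Then $\lambda_0$ is constant.
\item If $\varphi$ has the form \eqref{e:projective}, with $\alpha$ regular and nonzero at some point of $\C^g$, then $\varphi$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\C^g$ we have $\varphi_j=\lambda_j/\lambda_0$. Since $\varphi$ is real and $\varphi'(p)$ is invertible, the $\lambda_j$ are a basis of the affine forms and can be taken real. If $\lambda_0$ is not constant then, as $g\ge2$, the linear parts of $\lambda_0$ and some $\lambda_j$ are independent. So there is an $X\in\HH_2^g$ with $\lambda_0(X)=\diag(1,-1)$ and $\lambda_j(X)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Near $X$ the matrix $\lambda_0^{-1}\lambda_j$ has nonreal eigenvalues, whereas $\varphi_j$ is self-adjoint. This proves item (i).

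In item (ii) it follows that $\varphi=\alpha^{-1}\lambda\alpha$ for an invertible real affine map $\lambda$. Since $\varphi=\varphi^*$, the element $\alpha\alpha^*$ commutes with every $x_j$. It is thus a positive constant, and $\fu$ is a scalar multiple of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Almost every $L_B$ has the properties of Proposition~\ref{p:generic}, which are all that the proof of Theorem~\ref{t:alg} uses. By Lemma~\ref{l:source}, $e(F,p)\le4d/3$. Apply Theorem~\ref{t:alg}(ii) and Lemma~\ref{l:real}(ii).
\end{proof}

\subsection{Counting negative eigenvalues}
Assume from now on that $B_1,\dots,B_N$ also satisfy \eqref{e:balanced} with $\varepsilon=1/(10N)$. By Lemma~\ref{l:gue}, this has probability tending to $1$.

\begin{proposition}\label{p:inertia}
For every $o\in\fP_A[1]$ near $p$, all large $n$, and a generic real line $X(t)=o+tE$ at level $n$,
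\[
 \hgt\big(\varphi(X(t))\big)<2n.
\]
\end{proposition}

\begin{proof}
Let $Y=\varphi(X(t))$ and $h=\hgt(Y)$. Let $L$ be the summand from Lemma~\ref{l:source}, and let $e'n$ be the degree of $\det L$ at level $n$. Since $L(o)\succ0$ and $\Lambda_L(E)$ is self-adjoint, all $e'n$ zeros of $\det L(X(t))$ are real, and
\[
 \deg L(X(t))=\rank\Lambda_L(E)=e'n .
\]
As $E$ is generic, each coefficient of $\Lambda_L$ has rank at most $e'$. These coefficients have no common kernel, so $L$ has size at most $ge'$. By equation~\eqref{e:dm}, $\theta dm\le e'/9$. Equation~\eqref{e:degree} now gives
\begin{equation}\label{e:most}
 \tfrac{9}{10}\,dh\le e'n.
\end{equation}

Call the zeros of $\det L(X(t))$ the \df{crossings}, and let $\iota(t)=n_-(Q(Y(t)))$. By Lemma~\ref{l:zeros}, at a crossing $\varphi$ is regular and $\det Q(Y)$ has a simple zero. We claim that, as $t$ moves away from $0$ in either direction, every crossing changes $\iota$ by the same amount, $+1$ or $-1$.

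Take $u=v^*$ for both $F(p)$ and $L(p)$. By Lemma~\ref{l:invariance}, $G_F(p,X)=c\,G_L(p,X)$ for a real constant $c\ne0$. The form $v\Lambda_L(H)\adj L(X)\Lambda_L(H')v^*$ is nonzero at $X=p\oplus oI_{n-1}$, and hence at the crossings, by Lemma~\ref{l:zeros}(iii). So at a crossing $t_0$ the Hermitian form $G_L(p,X(t))[H,H^*]$ has a nonzero semidefinite residue. Its sign is that of the derivative of the vanishing eigenvalue of $L(X(t))$, which is the sign of $-t_0$ because $L(o)\succ0$. In the same way, the sign of the residue of $G_F$ is that of the derivative of the vanishing eigenvalue of $Q(Y(t))$. The latter derivative therefore has the sign of $-ct_0$, and the claim follows.

Now let $t_0$ be any other real point. Near $t_0$, write the eigenvalues of $Q(Y(t))$ as $c_i(t-t_0)^{k_i}(1+o(1))$ with $c_i\neq0$. The jump of $\iota$ at $t_0$ is $-\sum\operatorname{sign}c_i$, summed over the odd $k_i$.

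By Lemma~\ref{l:height}(ii), the terms with $k_i>0$ contribute at most
\[
 \sum_{k_i>0}k_i=\ord_{t_0}\det Q(Y)+\deg_{t_0}Q(Y)\le\ord_{t_0}\det Q(Y)+dh_{t_0}
\]
in absolute value. By Lemma~\ref{l:height}(i), the sum of these bounds over the points that are not crossings is at most $dh-e'n$.

For the terms with $k_i<0$, attach to a self-adjoint rational matrix $S$ the Hermitian form
\[
 \mathcal H(S):(f,f')\mapsto\operatorname{Res}_{t_0}f'(\bar t\,)^*S(t)f(t)
\]
on analytic germs at $t_0$. Diagonalizing $S$ shows that $\mathcal H(S)$ has rank $\deg_{t_0}S$, and that the signature of $\mathcal H(Q(Y))$ is the sum of $\operatorname{sign}c_i$ over the odd negative $k_i$. On the other hand,
\[
 \mathcal H(Q(Y))=\sum_aB_a\otimes\mathcal H(z_a(Y)).
\]
By Lemma~\ref{l:height}(ii), the forms $\mathcal H(z_a(Y))$ all factor through a space of dimension at most $Nh_{t_0}$. By \eqref{e:balanced}, the signature is at most $\varepsilon dNh_{t_0}$ in absolute value. These bounds sum to at most $dh/10$.

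Finally, $\iota(0)=0$, and \eqref{e:balanced} gives
\[
 0\le\iota(t)\le n_-\Big(\sum_aB_a\otimes z_a(Y(t))\Big)\le\tfrac{11}{20}\,dn.
\]
Adding up the jumps on both half lines,
\[
 e'n\le\tfrac{11}{10}\,dn+(dh-e'n)+\tfrac1{10}\,dh .
\]
With equation~\eqref{e:most}, this gives $7h\le11n$.
\end{proof}

\subsection{Maps of small height}
The following proposition completes the proof of Theorem~\ref{t:main}.

\begin{proposition}\label{p:finish}
If the conclusion of Proposition~\ref{p:inertia} holds, then $k=1$ and $\varphi$ is trivial.
\end{proposition}

\begin{proof}
Let $q\in\C^g$ be near $p$ and let $0\ne c\in\C^g$. Then $q$ is a simple zero of $f=c\cdot(\varphi-\varphi(q))$. Let $L_f$ be a representing pencil of least size, and choose $o$ with $L_f(o)$ invertible. By Lemma~\ref{l:zeros}, Lemma~\ref{l:height}(i) and the hypothesis, $\det L_f$ has degree $n$ at all large levels $n$. Its Taylor expansion at $qI_n$ begins with a nonzero multiple of $\det\ell(X)$, where $\ell=c\cdot\varphi'(q)(x-q)$, and this term already has degree $n$. Hence $\det L_f$ is a constant multiple of $\det\ell$ at large levels and, by taking direct sums, at all levels.

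In particular, the local inverse of $\varphi$ on $\C^g$ sends hyperplanes to hyperplanes. By the local fundamental theorem of projective geometry, $\varphi_j=\lambda_j/\lambda_0$ on $\C^g$ for affine forms $\lambda_j$. Moreover, for $\zeta$ near $\varphi_j(p)$, we have just shown that $\det(\varphi_j(X)-\zeta)$ vanishes on the irreducible hypersurface $\det(\lambda_j-\zeta\lambda_0)(X)=0$. For generic $X$ near $pI_n$, the matrix $\lambda_0(X)^{-1}\lambda_j(X)$ has $n$ distinct eigenvalues, all near $\varphi_j(p)$. It therefore has the same characteristic polynomial as $\varphi_j(X)$. By Lemma~\ref{l:real}(i) we may take $\lambda_0=1$. Thus $\varphi_j(X)$ and $\lambda_j(X)$ have the same characteristic polynomial wherever $\varphi$ is regular.

Along a generic real line, $\det Y_1^k=\det\lambda_1(X(t))^k$ has a pole of order $kn$ at infinity. By Lemma~\ref{l:height}(i), $kn\le h_\infty\le\hgt(Y)<2n$. Hence $k=1$, and there are fewer than $n$ points $t\in\C$ with $h_t\ne0$.

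Let $\psi=\varphi-\varphi(p)$ and let $w$ be a word. The poles of $\tr w(\psi(X))$ on $M_n(\C)^g$ lie in the zero set of the determinant of a pencil realizing $\varphi$. For large $n$, every component of that set has degree at least $n$, by Theorem~\ref{t:hkv}. A polar component would thus produce at least $n$ distinct poles on a generic real line, contrary to Lemma~\ref{l:height}(iii). So $\tr w(\psi(X))$ is a polynomial in $X$. Its degree is at most $|w|$, because $\|\varphi_j(X)\|=\|\lambda_j(X)\|$ for self-adjoint $X$. Its Taylor expansion at $pI_n$ begins with $\tr w(\lambda(X)-\lambda(p))$, which is homogeneous of degree $|w|$ in $X-p$. Therefore
\[
 \tr w(\psi(X))=\tr w(\lambda(X)-\lambda(p))
\]
for every word $w$, at large levels and, by taking direct sums, at all levels.

It follows that $\varphi(X)$ and $\lambda(X)$ are unitarily equivalent for self-adjoint $X$. Hence $\det C\circ\varphi=\det C\circ\lambda$ for every pencil $C$, and so $m(\varphi,p)=1$. By Proposition~\ref{p:gauge}(ii) and Lemma~\ref{l:real}(ii), $\varphi$ is trivial.
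\end{proof}

\end{document}
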